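\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{A First Moment Proof that Random Automata\\ Have Short Synchronizing Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Chapuy and Perarnau: with high
probability (w.h.p.), a uniformly random automaton with $n$ states and two letters has a
synchronizing word of length $O(\sqrt n\log n)$. The proof uses only first moment
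estimates, and it also recovers Martinsson's sharper bound.

The main observation is that a single inequality on the image of an iterated random
function serves twice. It gives a word that leaves few states, and it shows that a
breadth-first search merges any two states in about $\log n$ steps. Adding a variance
estimate, we obtain the bound $O(\sqrt{n\log n})$ w.h.p., which answers a question of
Martinsson.
\end{abstract}

\section{Introduction and main results}

An \emph{automaton} with $n$ states on the alphabet $\{a,b\}$ consists of two functions
$a,b:[n]\to[n]$. A word acts on the states by applying its letters one after another, and
it is \emph{synchronizing} if this action is constant. \v{C}ern\'y's conjecture, which goes
back to~\cite{Cerny}, predicts that a shortest synchronizing word, when there is one, has at
most $(n-1)^2$ letters. The known general bounds are cubic; see the survey~\cite{Szykula}.

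Much shorter words suffice for a \emph{random automaton}, whose $2n$ transitions are
independent and uniform in $[n]$. Berlinkov~\cite{Berlinkov} confirmed a conjecture of
Cameron~\cite{Cameron} by showing that a synchronizing word exists \emph{with high
probability} (w.h.p.), meaning with probability $1-o(1)$ as $n\to\infty$.
Nicaud~\cite{Nicaud} found one of length $O(n\log^3n)$. Chapuy and Perarnau~\cite{CP}
lowered this to $O(\sqrt n\log n)$, using a variant of Joyal's bijection and a long second
moment computation. Martinsson~\cite{Martinsson} then gave a much shorter proof, the
simplest we know of, and improved the bound to $\sqrt{n\log n}$ times an arbitrarily slowly
growing factor. Our purpose is to prove both results more simply.

\begin{theorem}[Main result]\label{thm:main}
Let $\omega=\omega(n)$ tend to infinity. W.h.p., a random automaton with $n$ states on two
letters has a synchronizing word of length at most $\omega\sqrt{n\log n}$. In particular,
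w.h.p.\ it has one of length at most $\sqrt n\log n$.
\end{theorem}

The last sentence is the main theorem of~\cite{CP}, with constant $1$. We do not reprove the
structure theorem on $w$-trees from which it is derived there.

Like~\cite{Nicaud,GV,Martinsson}, we first shrink the set of states with one word and then
merge the survivors two at a time. The main simplification is in the second phase.
In~\cite{Martinsson} that phase requires a second moment computation over words, a random
two-colouring of the transitions exposed in two rounds, and a probabilistic analysis of a
search tree. We need neither the second moment nor the colouring, since the estimate from
the first phase already provides the merges. The growth of the search tree becomes a
deterministic count. The first phase is shorter too: it reduces to one direct induction,
with no separate study of the cyclic points beyond a trivial bound.

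Martinsson asked whether the factor $\omega$ can be replaced by a constant. A few more
lines, which are not needed for Theorem~\ref{thm:main}, show that it can.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, w.h.p., a random automaton with $n$ states on
two letters has a synchronizing word of length at most $C\sqrt{n\log n}$.
\end{theorem}

The true order is conjectured to be $\sqrt n$ (see~\cite{Szykula}), while the known lower
bounds have exponent $1/3$~\cite{CP,Martinsson}. We leave this gap open.

\section{Heuristics, tools, and plan}

\subsection{Heuristics: one word used twice}

Take $m$ slightly larger than $\log n$. The word $a^m$ has an image of size $r=O(n/m)$. Now
fix $a$, and keep $b$ random.

\begin{enumerate}
\item[(1)] The word $ba^m$ acts on the image of $a^m$ as a random function with independent
values. Repeating it $\sqrt r$ times leaves $O(\sqrt r)$ states.
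\item[(2)] The same word merges a given pair of states with probability at least $1/r$, and
these events are independent for disjoint pairs. A breadth-first search from any pair
reaches order $n$ disjoint pairs within $O(\log n)$ steps. The chance that $ba^m$ merges
none of them is $e^{-\Omega(n/r)}$, small enough for a union bound over the starting pair.
\end{enumerate}
Both phases therefore use $O(m\sqrt r)=O(\sqrt{mn})$ letters.

\subsection{Tools and their sources}

Words of the form $a^m(ba^m)^k$, and the independence used in (1), come from
Nicaud~\cite{Nicaud} and Martinsson~\cite{Martinsson}. Lemma~\ref{lem:image} is a variant of
an estimate in~\cite{Martinsson}, with a different proof. The recursion
$\theta\mapsto1-e^{-\theta}$ behind both is classical for random functions~\cite{FO}.
Nicaud also merges pairs by repeated attempts that end with a word of small image. A search
through disjoint pairs appears in~\cite{Martinsson}, where it stops at size about $\sqrt n$,
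and so does the device of walking out of a small exceptional set. The union bound in
Lemma~\ref{lem:sparse} is standard for sparse random graphs. The new step is to run the
search up to linear size and finish it with $ba^m$.

\subsection{Plan}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:backbone} states three
intermediate results and deduces Theorem~\ref{thm:main}. These results are proved in
Sections~\ref{sec:image} and~\ref{sec:exploration}. Section~\ref{sec:sharp} proves
Theorem~\ref{thm:sharp}.

\section{Notation}\label{sec:notation}

Logarithms are natural, and $n$ is large. We write $x\cdot w$ for the state reached from $x$
by reading the word $w$ from left to right, and $S\cdot w$ for the image of a set $S$. A
\emph{pair} is a set $P$ of two distinct states, and $w$ \emph{merges} $P$ if
$|P\cdot w|=1$. We put
\[
V_m=[n]\cdot a^m,\qquad r_m=|V_m|.
\]
These depend only on the function $a$. For $U\subseteq[n]$, let $\tau(U)$ be the number of
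transitions inside $U$, that is, of $(u,c)\in U\times\{a,b\}$ with $u\cdot c\in U$. Fix
$\delta=(8e)^{-8}$.

\begin{definition}[Sparse automata]\label{def:sparse}
Let $Z$ be the union of all pairs $P$ with $\tau(P)\geq2$. The automaton is \emph{sparse} if
\[
\text{(i)}\ \ \tau(U)\leq\tfrac98|U|\ \text{ whenever }|U|\leq\delta n,
\qquad\text{and}\qquad
\text{(ii)}\ \ |Z|\leq\log n.
\]
\end{definition}

\section{Backbone of the proof}\label{sec:backbone}

\subsection{Three estimates}

\begin{lemma}[Iterated images]\label{lem:image}
Let $V$ be a set of $r\geq1$ points, and let $g:V\to V$ be a random function whose values
are independent, with an arbitrary common law $p$. Then for every integer $t\geq1$,
\[
\E|g^t(V)|\leq\frac{2r}{t+2}+t.
\]
\end{lemma}

\begin{lemma}[Sparsity]\label{lem:sparse}
A random automaton is sparse w.h.p.
\end{lemma}

\begin{proposition}[Merging pairs]\label{prop:pairs}
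Let $m=m(n)$ be such that $r_m\leq\delta n/(5\log n)$ w.h.p. Then w.h.p.\ every pair is
merged by some word of length at most $m+8\log n$.
\end{proposition}

\subsection{Deduction of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\omega\leq\log n$. Let $m=\lceil\omega\log n\rceil$.
Lemma~\ref{lem:image}, applied to the function $a$, gives $\E r_m\leq3n/m$. By Markov's
inequality, $r_m$ exceeds $\delta n/(5\log n)$ with probability $O(1/\omega)$. So, by
Proposition~\ref{prop:pairs}, w.h.p.\ every pair is merged by a word of length at most $9m$.

Let $k=\lfloor\sqrt{r_m}\rfloor$, $w=a^m(ba^m)^k$ and $S=[n]\cdot w$. Then $S=g^k(V_m)$,
where $g:V_m\to V_m$ is the function $x\mapsto x\cdot ba^m$. Given $a$, the values of $g$
are independent and identically distributed, because the states $x\cdot b$ are. Hence
Lemma~\ref{lem:image} gives
\[
\E\bigl[\,|S|\bigm|a\,\bigr]\leq3\sqrt{r_m}.
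\]
Read $w$, and then repeatedly merge two of the remaining states. W.h.p.\ this produces a
synchronizing word of length at most $L=|w|+9m|S|$. Since $|w|\leq3m\sqrt{r_m}$,
\[
\E L\leq30m\,\E\sqrt{r_m}\leq30m\sqrt{3n/m}=O\bigl(\sqrt{\omega n\log n}\bigr).
\]
By Markov's inequality, $L\leq\omega\sqrt{n\log n}$ w.h.p. For the last assertion of the
theorem, take $\omega=\sqrt{\log n}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:image}}\label{sec:image}

Let $J_t(g)$ be the set of endpoints $v_t$ of paths $v_0\to v_1\to\dots\to v_t$, where the
$v_i$ are distinct and $v_{i+1}=g(v_i)$. Let $K_t(g)$ be the set of points on cycles of $g$
of length at most $t$. According to whether $x,g(x),\dots,g^t(x)$ are distinct or not, the
point $g^t(x)$ lies in $J_t(g)$ or in $K_t(g)$. Thus $g^t(V)\subseteq J_t(g)\cup K_t(g)$,
and it is enough to prove that for all $t\geq0$,
\begin{equation}\label{eq:JK}
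\E|K_t(g)|\leq t\qquad\text{and}\qquad\E|J_t(g)|\leq\frac{2r}{t+2}.
\end{equation}
The expected number of points on cycles of length $j$ is the sum of $p(v_1)\cdots p(v_j)$
over sequences of $j$ distinct points. This is at most $1$, which gives the first bound.

We prove the second bound by induction on $t$, for all $V$ and $p$ at once. It is an
equality for $t=0$. Suppose that it holds for $t$, and put $\theta=2/(t+2)$ and
$\mu=\theta(r-1)$. We may assume that $r\geq t+2$, since otherwise $J_{t+1}(g)$ is empty.
Then $\mu\geq1$.

Fix $y\in V$ with $p(y)<1$, and generate $g$ on $V'=V\setminus\{y\}$ in two steps. First
draw a function $g':V'\to V'$ with independent values, of law $p$ conditioned on $V'$. Then
mark each point of $V'$ independently with probability $p(y)$. Let $g$ send the marked
points to $y$ and agree with $g'$ on the others. If $v_0\to\dots\to v_t\to y$ is a path of
distinct points for $g$, then $v_t$ is marked and lies in $J_t(g')$. By Jensen's inequality
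and the induction hypothesis $\E|J_t(g')|\leq\mu$,
\[
\Pr\bigl(y\in J_{t+1}(g)\bigr)\leq1-\E\bigl[(1-p(y))^{|J_t(g')|}\bigr]\leq1-(1-p(y))^{\mu}.
\]
The resulting bound is trivially true when $p(y)=1$. Now sum over $y$. The function
$x\mapsto1-(1-x)^\mu$ is concave on $[0,1]$, so
\[
\frac{\E|J_{t+1}(g)|}{r}\leq1-\Bigl(1-\frac1r\Bigr)^{\theta(r-1)}\leq1-e^{-\theta}
\leq\frac{2\theta}{2+\theta}=\frac{2}{t+3}.
\]
Here we used $(1-1/r)^{r-1}\geq e^{-1}$, and $\theta\leq\log\frac{2+\theta}{2-\theta}$ for
$0\leq\theta\leq1$. \qed

\section{Exploring from a pair}\label{sec:exploration}

\subsection{Proof of Lemma~\ref{lem:sparse}}

A set $U$ of size $u$ violates (i) only if, for one of the $4^u$ subsets of its $2u$
outgoing transitions, the subset has more than $9u/8$ elements and all of them end in $U$.
So (i) fails with probability at most
\[
\sum_{1\leq u\leq\delta n}\Bigl(\frac{en}{u}\Bigr)^u4^u\Bigl(\frac un\Bigr)^{9u/8}
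=\sum_{1\leq u\leq\delta n}\Bigl(4e\,(u/n)^{1/8}\Bigr)^u.
\]
The $u$-th term is at most $2^{-u}$, and it tends to $0$ for fixed $u$. Hence the sum is
$o(1)$.

A given pair $P$ has $\tau(P)\geq2$ with probability at most $\binom42(2/n)^2$. Thus
$\E|Z|\leq24$, and (ii) holds w.h.p.\ by Markov's inequality. \qed

\subsection{The search}

The \emph{search} from a pair $P$ builds a list of disjoint pairs. It starts with $P_1=P$,
of \emph{depth} $0$. For $i=1,2,\dots$, as long as $P_i$ exists, it examines the two
\emph{children} $P_i\cdot a$ and $P_i\cdot b$ in this order. A child is appended to the list
if it is a pair and is disjoint from all pairs listed so far. Its depth is then that of
$P_i$ plus one.

Depths are nondecreasing along the list, and a pair of depth $t$ equals $P\cdot w$ for some
word $w$ of length $t$. Let $N_t$ be the number of listed pairs of depth at most $t$, and set
\[
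M=\lfloor\delta n/2\rfloor,\qquad D=\lceil6\log n\rceil.
\]
Our first claim is deterministic.

\begin{claim}\label{claim:growth}
Suppose that the automaton is sparse, that $\tau(P)\leq1$, and that no word of length at most
$D$ merges $P$. Then $N_D\geq M$.
\end{claim}

\begin{proof}
Suppose that $N_D<M$. For $0\leq t<D$, let $U$ be the union of the listed pairs of depth at
most $t+1$, so that $|U|=2N_{t+1}\leq\delta n$. The pairs of depth at most $t$ have $2N_t$
children, counted with multiplicity, and by hypothesis all these children are pairs. Exactly
$N_{t+1}-1$ of them were appended, and each of those gives two transitions inside $U$. Every
other child met a pair that was already listed, hence of depth at most $t+1$, and so gives
at least one. No transition is counted twice, because the listed pairs are disjoint.
Therefore
\[
2N_t+N_{t+1}-1\leq\tau(U)\leq\tfrac94N_{t+1}.
\]
For $t=0$, the left inequality shows that $N_1=1$ would force $\tau(P)\geq2$. So $N_1\geq2$.
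For $1\leq t<D$ we then get $\frac54N_{t+1}\geq2N_t-1\geq\frac32N_t$, that is,
$N_{t+1}\geq\frac65N_t$. Since $(6/5)^6>e$, it follows that $N_D\geq(6/5)^D\geq n$, a
contradiction.
\end{proof}

Call $P$ \emph{unlucky} if the search from $P$ lists at least $M$ pairs and $ba^m$ merges
none of $P_1,\dots,P_M$.

\begin{claim}\label{claim:unlucky}
For every pair $P$, we have $\Pr(P\text{ is unlucky}\mid a)\leq e^{-M/r_m}$.
\end{claim}

\begin{proof}
Condition on $a$, and reveal $b$ on $P_1,P_2,\dots$ in turn. The values of $b$ on
$P_1\cup\dots\cup P_{i-1}$ determine whether $P_i$ exists, which pair it is, and which of the
earlier pairs are merged by $ba^m$. As $P_i$ is disjoint from the earlier pairs, the two
values of $b$ on $P_i$ are still independent and uniform. Let $p$ be the law of $x\cdot a^m$
for a uniform state $x$. Given the past, $ba^m$ merges $P_i$ with probability
$\sum_{v\in V_m}p(v)^2$, which is at least $1/r_m$ by the Cauchy--Schwarz inequality. So $M$
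successive failures have probability at most $(1-1/r_m)^M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pairs}}

When $r_m\leq\delta n/(5\log n)$, the bound in Claim~\ref{claim:unlucky} is at most
$n^{-5/2+o(1)}$. By a union bound and Lemma~\ref{lem:sparse}, w.h.p.\ no pair is unlucky and
the automaton is sparse. Assume both, and let $\{x,y\}$ be a pair.

The set $R$ of states reachable from $x$ satisfies $\tau(R)=2|R|$. By sparsity,
$|R|>\delta n\geq|Z|$, so there is a word $w$ with $x\cdot w\notin Z$. A shortest such word
has length at most $|Z|\leq\log n$, since it passes through distinct states of $Z$ before
leaving $Z$. If $w$ merges $\{x,y\}$, we are done. Otherwise $P=\{x,y\}\cdot w$ is a pair
with $\tau(P)\leq1$.

By Claim~\ref{claim:growth}, either a word of length at most $D$ merges $P$, or
$P_1,\dots,P_M$ exist and have depth at most $D$. In the second case $ba^m$ merges one of
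them, because $P$ is not unlucky. In all cases $\{x,y\}$ is merged by a word of length at
most $\log n+D+1+m\leq m+8\log n$. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{Removing the factor $\omega$}\label{sec:sharp}

The factor $\omega$ came only from Markov's inequality. We remove it with the Efron--Stein
inequality~\cite[Theorem~3.1]{BLM}, in the following form. Let $X$ be a bounded function of
finitely many independent variables, and let $X^{(u)}$ be its value when the variable
indexed by $u$ is replaced by an independent copy. Then
$\Var X\leq\sum_u\E\bigl[(X-X^{(u)})_+^2\bigr]$.

\begin{lemma}\label{lem:tail}
In the setting of Lemma~\ref{lem:image}, for every real $\rho\geq r$, we have
$\Pr\bigl(|g^t(V)|>4\rho/t\bigr)\leq5t^3/\rho$.
\end{lemma}

\begin{proof}
Let $X=|J_t(g)|$. Suppose that a point $y$ leaves $J_t(g)$ when $g(u)$ is resampled. Then a
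path $v_0\to\dots\to v_t=y$ of distinct points for $g$ has $v_i=u$ for some $i<t$, so
$u\in J_i(g)$ and $y=g^{t-i}(u)$. Hence $X-X^{(u)}\leq h(u)$, where $h(u)$ is the number of
$i\in\{0,\dots,t-1\}$ with $u\in J_i(g)$. The sets $J_i(g)$ decrease with $i$, so
$h(u)^2=\sum_{i<t}(2i+1)\mathbf 1_{u\in J_i(g)}$. By~\eqref{eq:JK},
\[
\Var X\leq\sum_{i=0}^{t-1}(2i+1)\frac{2r}{i+2}\leq4\rho t.
\]
As $\E X\leq2\rho/t$, Chebyshev's inequality gives $\Pr(X>3\rho/t)\leq4t^3/\rho$. Finally,
$\Pr(|K_t(g)|>\rho/t)\leq t^2/\rho$ by~\eqref{eq:JK} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $m=\lceil20\delta^{-1}\log n\rceil$. By Lemma~\ref{lem:tail}, w.h.p.\
$r_m\leq4n/m\leq\delta n/(5\log n)$. So, by Proposition~\ref{prop:pairs}, w.h.p.\ every pair
is merged by a word of length $O(\log n)$.

For the first phase we use longer blocks. Let $\ell=\lceil n^{3/10}\rceil$, $\rho=4n/\ell$
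and $k=\lceil\sqrt{n\log n}/\ell\rceil$. Then $\ell^3=o(n)$ and $k^3=o(\rho)$.
Lemma~\ref{lem:tail}, applied to $a$, shows that $r_\ell\leq\rho$ w.h.p. Given such an $a$,
apply the lemma again, to the function $x\mapsto x\cdot ba^\ell$ on $V_\ell$. We find that
w.h.p.\ the word $a^\ell(ba^\ell)^k$, which has length $O(\sqrt{n\log n})$, leaves at most
$4\rho/k\leq16\sqrt{n/\log n}$ states. Merging these two at a time takes $O(\sqrt{n\log n})$
further letters.
\end{proof}

\end{document}
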